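\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Mazur--Ulam property in rank two]{A short proof of the Mazur--Ulam property for rank-2 Cartan factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalenda and Peralta that rank-2 Cartan factors have the Mazur--Ulam property. The main observation is that any two real vectors of a spin factor lie in the complex span of two orthogonal minimal tripotents, so a map which is real linear on all such spans is real linear on the whole factor. Besides the basic theory of JB$^*$-triples, the proof uses only the Hahn--Banach theorem.
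\end{abstract}

\maketitle

\section{Introduction}

\emph{Tingley's problem} \cite{Ti} asks whether a surjective isometry between the unit spheres of two Banach spaces must be the restriction of a real linear map. Following Cheng and Dong \cite{CD}, a Banach space has the \emph{Mazur--Ulam property} if the answer is positive whenever that space is the domain and the target is an arbitrary real Banach space.

Mori and Ozawa \cite{MO} established this property for unital C$^*$-algebras and real von Neumann algebras. Becerra-Guerrero, Cueto-Avellaneda, Fern\'andez-Polo and Peralta \cite{BCFP} did so for all JBW$^*$-triples other than the Cartan factors of rank two. The remaining case was settled by Kalenda and Peralta, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KP}}]\label{t:main}
Suppose that $C$ is a Cartan factor of rank two, $Y$ is a real Banach space, and $\Delta:S(C)\to S(Y)$ is a surjective isometry. Then $\Delta$ is the restriction of a real linear isometry of $C$ onto $Y$.
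\end{theorem}

As in \cite{KP}, this and the result of \cite{BCFP} just quoted give the following.

\begin{corollary}
All JBW$^*$-triples have the Mazur--Ulam property.
\end{corollary}

We know of two earlier proofs of Theorem~\ref{t:main}. The one in \cite{KP} develops the treatment of $M_2(\CC)$ in \cite[Lemmas 21--23]{MO}. It starts from the facial theory of JB$^*$-triples and the strong Mankiewicz property. It then obtains linearity on hermitian parts of spin factors through distance computations and a dyadic induction, and reaches the other elements by extending automorphisms of matrix subtriples. The second proof is OpenAI's recent solution of Tingley's problem for all Banach spaces \cite{OAI}. It passes to ultrapowers, constructs an extremal pair of chords with Darbo's fixed point theorem, and excludes that pair by a series of convexity estimates. The proof below is confined to rank two, but it needs none of these tools and no result from either paper.

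We write $S(X)$ and $\B_X$ for the unit sphere and the closed unit ball of a normed space $X$. Throughout, $C$, $Y$ and $\Delta$ are as in Theorem~\ref{t:main}, and
$$T(0)=0,\qquad T(x)=\|x\|\,\Delta(x/\|x\|)\quad(x\in C\setminus\{0\}).$$
The map $T:C\to Y$ is a positively homogeneous, norm-preserving bijection which extends $\Delta$. So we only have to show that it is additive.

The strategy is as follows. In Section~\ref{s:2} we show that $T$ is real linear on $\CC v\oplus\CC w$ for all orthogonal minimal tripotents $v,w$. Statements of this kind appear in \cite[Section 2]{KP}; we derive ours directly, using that the relevant faces are Hilbert balls. The main simplification comes in Section~\ref{s:3}, where we see that this property alone forces linearity on a spin factor. In Section~\ref{s:4} we place any two minimal tripotents in a subspace on which $T$ is already known to be linear, and conclude.

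\section{JB$^*$-triples of rank two and their faces}\label{s:2}

We use the standard notation for JB$^*$-triples \cite{Chu,Ka83}. The triple product $\{a,b,c\}$ is symmetric and bilinear in $a,c$ and conjugate linear in $b$, and $L(a,b)c=\{a,b,c\}$, $Q(a)b=\{a,b,a\}$. A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. It gives the Peirce decomposition $C=C_2(e)\oplus C_1(e)\oplus C_0(e)$, with projections $P_k(e)$, where $C_k(e)$ is the $\frac k2$-eigenspace of $L(e,e)$. The space $C_2(e)=Q(e)C$ is a JB$^*$-algebra with unit $e$, product $a\circ b=\{a,e,b\}$ and involution $Q(e)$. A non-zero tripotent $e$ is \emph{minimal} if $C_2(e)=\CC e$.

Two elements are \emph{orthogonal}, $a\perp b$, if $L(a,b)=0$. That $C$ has \emph{rank two} means that it contains two, but not three, mutually orthogonal non-zero elements. We need the following classical facts.

\begin{enumerate}[(F1)]
\item The Peirce rules $\{C_j(e),C_k(e),C_l(e)\}\subseteq C_{j-k+l}(e)$ hold, where $C_m(e)=\{0\}$ for $m\notin\{0,1,2\}$, and $C_2(e)\perp C_0(e)$. The fundamental formula $Q(Q(a)b)=Q(a)Q(b)Q(a)$ holds for all $a,b$. See \cite{Chu,Lo}.

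\item Orthogonality is symmetric, and $a\perp b$ if and only if $\{a,a,b\}=0$ \cite[Lemma 1]{BFGMP}. If $a\in C_2(e)$ and $b\in C_0(e)$, then $\|a+b\|=\max\{\|a\|,\|b\|\}$ \cite[Lemma 1.3]{FR}.

\item Every element of $C$ has a spectral decomposition $\lambda e+\mu f$, with $\lambda,\mu\ge0$ and $e,f$ orthogonal minimal tripotents. If $v$ is a minimal tripotent, then $C_0(v)$ has rank one. Thus it is isometric to a non-zero Hilbert space, and its unit vectors are minimal tripotents of $C$. See \cite[Remark 4.6]{BC} and \cite{DF,Ka97}.

\item For a minimal tripotent $v$, define $\varphi_v\in C^*$ by $P_2(v)x=\varphi_v(x)v$. Then $\varphi_v$ is the only norm-one functional taking the value $1$ at $v$, and
$$F_v:=\{x\in\B_C:\varphi_v(x)=1\}=v+\B_{C_0(v)}.$$
See \cite[Proposition 1 and Lemma 1.6]{FR}.
\end{enumerate}

The first lemma is a special case of known results on faces (\cite[Lemma 5.1]{CD}, \cite[Lemma 3.5]{Ta}, \cite[Lemma 8]{MO}, \cite[Corollary 4.1]{BCFP}). We prove it with the familiar ``stars'' $\{y:\|y+p\|=2\}$ and the usual argument for isometries into strictly convex spaces (cf.\ \cite{Ba}).

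\begin{lemma}\label{l:face}
If $v\in C$ is a minimal tripotent, then $\Delta(-F_v)=-\Delta(F_v)$ and $\Delta$ is affine on $F_v$.
\end{lemma}

\begin{proof}
Let $a=v+z$ with $z\in C_0(v)$ and $0<\|z\|<1$. We claim that
$$F_v=\{x\in S(C):\|x+a\|=2\}.$$
If $x\in F_v$, then $\varphi_v(x+a)=2$, so $\|x+a\|=2$. Conversely, if $x\in S(C)$ and $\|x+a\|=2$, some norm-one functional $\varphi$ satisfies $\varphi(x)=\varphi(a)=1$. As $a$ is an interior point of the segment $[v,v+z/\|z\|]\subseteq\B_C$, we get $\varphi(v)=1$. By (F4), $\varphi=\varphi_v$ and $x\in F_v$.

Put $p=-\Delta(-a)$. Since $\|x+a\|=\|\Delta(x)+p\|$ and $\Delta$ is onto,
$$\Delta(F_v)=\{y\in S(Y):\|y+p\|=2\}.$$
If $y$ is in this set, a norm-one functional with value $2$ at $y+p$ equals $1$ on the segment $[y,p]$, so the whole segment is in the set. The elements $a$ considered are dense in $F_v$, and $\Delta(F_v)$ is closed. Therefore
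\begin{equation}\label{e:star}
[y,-\Delta(-a)]\subseteq\Delta(F_v)\qquad\text{for all }y\in\Delta(F_v),\ a\in F_v.
\end{equation}
In particular $-\Delta(-F_v)\subseteq\Delta(F_v)$. Replacing $v$ by $-v$ gives the reverse inclusion, because $F_{-v}=-F_v$. Now \eqref{e:star} says that $\Delta(F_v)$ is convex.

Finally, let $x,x'\in F_v$ and $0\le t\le1$. The point $\Delta^{-1}\big((1-t)\Delta(x)+t\Delta(x')\big)$ lies in $F_v$, at distances $t\|x-x'\|$ from $x$ and $(1-t)\|x-x'\|$ from $x'$. Since $F_v$ is a translate of a Hilbert ball, this point is $(1-t)x+tx'$.
\end{proof}

\begin{proposition}\label{p:flat}
If $v,w\in C$ are orthogonal minimal tripotents, then $T$ is real linear on $C_0(v)$ and on $\CC v\oplus\CC w$.
\end{proposition}

\begin{proof}
If $x\in F_v\cap F_w$, then $x-v-w$ is orthogonal to both $v$ and $w$, so it vanishes because $C$ has rank two. Thus $F_v\cap F_w=\{v+w\}$, and Lemma~\ref{l:face} gives $\Delta(-v-w)=-\Delta(v+w)$. The same holds with $-w$ in place of $w$. Hence $\Delta$ agrees with a real linear map at the four points $\pm v\pm w$. These are the vertices of the square $S(\RR v\oplus\RR w)$. Its edges lie in $F_{\pm v}$ and $F_{\pm w}$, where $\Delta$ is affine. So $T$ is real linear on $\RR v\oplus\RR w$.

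This applies to every pair of orthogonal minimal tripotents. By (F3) it follows that
\begin{equation}\label{e:add}
T(\alpha v+z)=T(\alpha v)+T(z)\qquad(\alpha\in\CC,\ z\in C_0(v)).
\end{equation}
In particular $T(z)=\Delta(v+z)-\Delta(v)$ is affine on $\B_{C_0(v)}$. Being positively homogeneous, $T$ is real linear on $C_0(v)\supseteq\CC w$, and by symmetry on $\CC v$. By \eqref{e:add} it is real linear on $\CC v\oplus\CC w$.
\end{proof}

\section{Linearity on spin factors}\label{s:3}

A \emph{spin factor} is a complex Hilbert space $X$ with a conjugation $x\mapsto\overline x$ and the triple product
\begin{equation}\label{e:spin}
\{x,y,z\}=\langle x|y\rangle z+\langle z|y\rangle x-\langle x|\overline z\rangle\overline y.
\end{equation}
We allow any dimension $\ge2$. The real vectors $X^-=\{x:\overline x=x\}$ form a real Hilbert space, and $X=X^-\oplus iX^-$. The next lemma is classical (see \cite[Theorem 4.10]{Ka81}); we recall the argument for completeness.

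\begin{lemma}\label{l:spin}
If $v,w\in C$ are orthogonal minimal tripotents, then the triple $C_2(v+w)$ is a spin factor.
\end{lemma}

\begin{proof}
Put $u=v+w$. The self-adjoint part of the JB$^*$-algebra $C_2(u)$ is $\RR v\oplus\RR w\oplus J$, where $J$ is the self-adjoint part of $C_1(v)\cap C_1(w)$. For $a\in J$ we have $v\circ a=w\circ a=a/2$, and $a^2=\alpha v+\beta w$ with $\alpha,\beta\in\RR$ by the Peirce rules. The identity $a^2\circ a^2=a\circ(a\circ a^2)$ reads
$$\alpha^2v+\beta^2w=\tfrac12(\alpha+\beta)(\alpha v+\beta w),$$
so $\alpha=\beta$. Consequently $h^2=\|h\|^2u$ for all $h\in H:=\RR(v-w)\oplus J$. Thus $H$ is a real Hilbert space with $h\circ k=\langle h|k\rangle u$. These are the product and the self-adjoint part that \eqref{e:spin} gives when $X^-$ is the Hilbert sum $\RR u\oplus iH$ and the unit vector $u$ is taken as unit. The product and the involution determine the triple product, so the lemma follows.
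\end{proof}

\begin{proposition}\label{p:spin}
If $v,w\in C$ are orthogonal minimal tripotents, then $T$ is real linear on $X=C_2(v+w)$.
\end{proposition}

\begin{proof}
Given $a,b\in X^-$, choose an orthonormal pair $c,d\in X^-$ whose real span contains $a$ and $b$, and put $e=\frac12(c+id)$. Then $\langle e|e\rangle=\frac12$ and $\langle e|\overline e\rangle=0$, so \eqref{e:spin} gives
$$\{e,x,e\}=2\langle e|x\rangle e\quad(x\in X),\qquad\{e,e,\overline e\}=0.$$
The same holds with $e$ and $\overline e$ interchanged. Hence $e$ and $\overline e$ are orthogonal minimal tripotents of $X$. They are minimal in $C$ too, since $Q(e)$ and $Q(\overline e)$ vanish on $C_1(v+w)\oplus C_0(v+w)$ by (F1).

The space $\CC e\oplus\CC\overline e$ contains $a$, $b$, $ia$ and $ib$. So Proposition~\ref{p:flat} yields
$$T(a+b)=T(a)+T(b),\quad T(ia+ib)=T(ia)+T(ib),\quad T(a+ib)=T(a)+T(ib).$$
As $a,b\in X^-$ were arbitrary, $T$ is additive on $X=X^-\oplus iX^-$.
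\end{proof}

This already proves Theorem~\ref{t:main} when $C$ is a spin factor, in particular for $M_2(\CC)$. There is no conflict with the failure of Gleason's theorem in dimension two, because the subspaces $\CC e\oplus\CC\overline e$ need not contain the identity matrix. For instance, the anticommuting Pauli matrices $\sigma_1$ and $\sigma_2$ both lie in the span of the orthogonal minimal tripotents $E_{12}$ and $E_{21}$.

\section{Pairs of minimal tripotents and the end of the proof}\label{s:4}

The idea of placing two minimal tripotents in a small subtriple comes from \cite[Lemma 3.10]{FP}, which is used in \cite{KP}. The following version is enough for us, and needs no classification.

\begin{lemma}\label{l:pair}
For any two minimal tripotents $v,w\in C$ there is a minimal tripotent $e\perp v$ such that $v,w\in C_2(v+e)$ or $v,w\in C_0(e)$.
\end{lemma}

\begin{proof}
For $y\in C$ write $y_k=P_k(v)y$. We first show that, for a minimal tripotent $e\perp v$ and $\delta>0$,
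\begin{equation}\label{e:claim}
Q(y)C\subseteq\CC y\ \text{ and }\ y_0=\delta e\quad\Longrightarrow\quad y\in C_2(v+e).
\end{equation}
Indeed, $y_2\perp e$, so
$$Q(y)e=\{y_1,e,y_1\}+2\delta\{e,e,y_1\}+\delta^2e,$$
and the three terms lie in $C_2(v)$, $C_1(v)$ and $C_0(v)$, respectively. The sum is a multiple of $y$, and the last term shows that it is $\delta y$. The middle term then gives $\{e,e,y_1\}=\frac12y_1$. Hence $L(v+e,v+e)=L(v,v)+L(e,e)$ fixes $y_1$. It also fixes $y_2\in\CC v$ and $y_0\in\CC e$, which proves \eqref{e:claim}.

If $w_0\ne0$, then (F3) and \eqref{e:claim} with $y=w$ finish the proof. Suppose that $w_0=0$, and take a minimal tripotent $z\in C_0(v)$. If $\{w_1,w_1,z\}=0$, then $z\perp w_1$ by (F2), so $v,w\in C_0(z)$. Otherwise $\{w_1,w_1,z\}$ is a non-zero element of $C_0(v)$, and we write it as $\delta e$ with $\delta>0$ and $e\perp v$ a minimal tripotent. The Peirce rules give $\{z,w,z\}=0$ and $P_0(v)\{w,w,z\}=\{w_1,w_1,z\}$. So, for $t>0$, the element
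$$y=Q(w+tz)w=w+2t\{w,w,z\}$$
has $y_0=2t\delta e$. By the fundamental formula, $Q(y)C\subseteq Q(w+tz)(\CC w)=\CC y$. Thus $y\in C_2(v+e)$ by \eqref{e:claim}, and letting $t\to0$ we get $w\in C_2(v+e)$.
\end{proof}

The last step is a form of the norming-functional argument of \cite[Lemma 2.1]{FW} and \cite[Lemma 6]{MO}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each minimal tripotent $v$ choose $\psi_v\in S(Y^*)$ with $\psi_v(\Delta(v))=1$. We claim that
\begin{equation}\label{e:psi}
\psi_v(T(x))=\Re\varphi_v(x)\qquad(x\in C).
\end{equation}
Let $w$ be a minimal tripotent. By Lemma~\ref{l:pair} and Propositions~\ref{p:flat} and~\ref{p:spin}, $T$ is real linear on a subspace $V$ containing $v$ and $w$. Then $\psi_v\circ T|_V$ is a real linear functional of norm one which equals $1$ at $v$. By the Hahn--Banach theorem and (F4), it is the restriction of $\Re\varphi_v$. So \eqref{e:psi} holds for $x=w$. The general case follows, since $T(\lambda e+\mu f)=\lambda T(e)+\mu T(f)$ for every spectral decomposition, by Proposition~\ref{p:flat}.

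Now let $x,y\in C$. As $T$ is onto, $T(x+y)-T(x)-T(y)=T(c)$ for some $c\in C$. By \eqref{e:psi}, $\Re\varphi_v(c)=0$ for every minimal tripotent $v$. Taking for $v$ the two tripotents in a spectral decomposition of $c$, we get $c=0$. Thus $T$ is additive. It is therefore a real linear isometry of $C$ onto $Y$, and it extends $\Delta$.
\end{proof}

\end{document}
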